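# Complete classification of the Painlevé cases and Liouvillian integrals of the damped Hénon–Heiles system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the damped Hénon–Heiles system for all values of its six parameters, allowing the two friction coefficients to differ. The system has the Painlevé property in exactly six cases, and these are exactly the cases with two independent Liouvillian integrals of motion. A nonconstant Liouvillian integral exists precisely on three explicit families. Two of them contain new integrals for arbitrary unequal friction coefficients. The general solution is given in all six integrable cases.

## 1. Introduction

Singularity analysis and the direct construction of integrals are two standard ways of locating integrable nonlinear systems. Both usually start from an ansatz, and so leave open whether all cases have been found. For the conservative Hénon–Heiles system three integrable cases were isolated in [2–4], and differential Galois theory has since excluded all others in the homogeneous case [5, 6]. Non-autonomous versions related to soliton hierarchies were constructed in [7].

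Uma Maheswari, Muthuchamy, Chandrasekar, Sahadevan and Lakshmanan [1] studied the damped system

$$\ddot x+\phi_1\dot x+Ax+2\alpha xy=0,\qquad \ddot y+\phi_2\dot y+By+\alpha x^2-\beta y^2=0. \tag{1.1}$$

They showed that it passes the Painlevé test and has two integrals when $\phi_1=\phi_2=\phi$, $A=B=6\phi^2/25$ and $-\beta/\alpha=1,6,16$. The integrals came from a polynomial ansatz in the Prelle–Singer method [8]. We know of no later work that decides what happens for the other parameter values.

The aim of this article is to decide this. The parameters are complex, with $\alpha\ne0$ and $(\phi_1,\phi_2)\ne(0,0)$. We put $\gamma=-\beta/\alpha$ and define three families.

**Family I.** $\gamma\neq0$, $\phi_1=\phi_2=\phi$, and
$$A=B=\tfrac{6}{25}\phi^2\qquad\text{or}\qquad A=\tfrac6{25}\big(1-\tfrac2\gamma\big)\phi^2,\quad B=-\tfrac6{25}\phi^2 .$$

**Family II.** $\gamma=1$, $A-B=\frac15(\phi_1^2-\phi_2^2)$, and
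$$B=\pm\tfrac1{25}(\phi_1+\phi_2)(\phi_1-4\phi_2)\qquad\text{or}\qquad\phi_1+\phi_2=0 .$$

**Family III.** $\gamma=0$ and, with $\Lambda=\frac15(4\phi_1+2\phi_2)$,
$$(\Lambda-\phi_2)(4B-2\Lambda\phi_2+\Lambda^2)=0,\qquad(\Lambda-\phi_1)(4A-2\Lambda\phi_1+\Lambda^2)(B-\Lambda\phi_2+\Lambda^2)=0 .$$

The *six cases* are the members of Family I with $\gamma\in\{1,6,16\}$.

We say that (1.1) has the *Painlevé property* if $x^2$ and $y$ are meromorphic on the whole $t$-plane for a dense set of initial data. The square is needed when $\gamma=16$, as in the undamped system.

An analytic function of $(t,x,y,\dot x,\dot y)$ is *Liouvillian* if it lies in a finite tower of fields over the rational functions. Each step adjoins an algebraic element, or an element $\vartheta$ such that $d\vartheta$ or $d\vartheta/\vartheta$ has coefficients in the preceding field. This class contains all the elementary integrals sought by the Prelle–Singer method.

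**Theorem.**

1. System (1.1) has the Painlevé property if and only if it is one of the six cases.
2. It has two functionally independent Liouvillian integrals if and only if it is one of the six cases.
3. Every other member of Families I–III has an integral $e^{\Lambda t}K$, with $\Lambda$ constant and $K(x,y,\dot x,\dot y)$ a nonconstant polynomial. Every Liouvillian integral is functionally dependent on it.
4. Outside Families I–III every Liouvillian integral is constant.

The three cases with $B=-6\phi^2/25$ are missing from the list in [1], although a translation of $y$ reduces them to the other three. The main additions are the necessity statements and the integrals with unequal damping. For example, take $\beta=-\alpha$, any $\phi_1,\phi_2$, and put $\sigma=(\phi_1+\phi_2)/5$. If $A=\sigma(\phi_1-\sigma)$ and $B=\sigma(\phi_2-\sigma)$, then

$$I=e^{3\sigma t}\Big[(\dot x+\sigma x)(\dot y+\sigma y)+\alpha\big(xy^2+\tfrac13x^3\big)\Big] \tag{1.2}$$

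is conserved. The branch $\phi_1+\phi_2=0$ of Family II is a Hamiltonian system with balanced loss and gain of the type considered in [9, 10].

The article is arranged as follows. Section 2 contains the Painlevé analysis. In Section 3 we construct the integrals and show that the list of polynomial ones is complete. Section 4 extends this to Liouvillian integrals. Section 5, which depends only on Section 2.1, gives the general solutions, and Section 6 is a summary.

## 2. Painlevé analysis of the damped Hénon–Heiles system

### 2.1 Normal form

Rescaling $x,y$, we set $\alpha=1$. Write $u=(x,y,p,q)$, where for the moment $p=\dot x$ and $q=\dot y$, and let $X$ be the vector field of (1.1). Give $x,y$ weight 2 and $p,q$ weight 3. The *top form* of a polynomial is its component of highest weight.

The field $X$ raises weights by at most one, and the part that raises them is

$$X_0=p\partial_x+q\partial_y-2xy\,\partial_p-(x^2+\gamma y^2)\partial_q .$$

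It is the Hamiltonian field of $H=\frac12(p^2+q^2)+x^2y+\frac\gamma3y^3$. Translating $y$, or adding linear functions of $x,y$ to $p,q$, changes neither $X_0$ nor any top form. A polynomial is called *even* if it is invariant under $(x,p)\to(-x,-p)$.

For $\gamma\ne0$ put $s=\phi_2/5$, $\delta=\phi_1-\phi_2$ and $y_*=(6s^2-B)/(2\gamma)$. Let $y$ now denote $y-y_*$, and take $p=\dot x+(2s+\delta/2)x$, $q=\dot y+2sy$. Then

$$X=X_0-sE-\tfrac\delta2N-\mu\,x\partial_p+g\,\partial_q, \tag{2.1}$$

where

$$E=2x\partial_x+2y\partial_y+3p\partial_p+3q\partial_q,\qquad N=x\partial_x+p\partial_p,$$
$$\mu=A+2y_*-\big(2s+\tfrac\delta2\big)\big(3s+\tfrac\delta2\big),\qquad g=\frac{B^2-36s^4}{4\gamma}.$$

Family I is the set $\delta=\mu=g=0$.

If $\delta=0$, then $s\neq0$. The classical substitution $z=-e^{-st}/s$, $(x,y)=e^{-2st}(\hat x(z),\hat y(z))$ gives

$$\hat x''+2\hat x\hat y+\frac{\mu}{(sz)^2}\hat x=0,\qquad \hat y''+\hat x^2+\gamma\hat y^2=\frac{g}{(sz)^4}. \tag{2.2}$$

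### 2.2 Leading-order behaviours and resonances

We use Painlevé's small-parameter method [11]. Assume the Painlevé property. By continuous dependence on initial data, every even polynomial is single-valued along any closed path on which a solution is regular.

This property survives the scaling $t=t_0+\varepsilon\tau$, $(x,y)\to\varepsilon^{-2}(x,y)$ and passage to the limit $\varepsilon\to0$. It therefore holds for $X_0$, and at every order in $\varepsilon$.

Let $\wp=\wp(\tau;0,g_3)$, so that $\wp=\tau^{-2}$ when $g_3=0$. The field $X_0$ has the straight-line solutions

$$L_1:\ x=0,\ y=-\tfrac6\gamma\wp\quad(\gamma\ne0),\qquad L_2:\ x=\sqrt{2-\gamma}\;y,\ y=-3\wp\quad(\gamma\ne2).$$

Their normal variational equations are $\eta''=\nu\wp\eta$, with $\nu_1=12/\gamma$ and $\nu_2=6(\gamma-1)$ respectively.

Take $g_3=0$. On $L_1$ we need $1+48/\gamma$ to be the square of an integer. On $L_2$ we need $24\gamma-23$ to be the square of an odd integer. The second condition excludes $\gamma=0$ and forces $\gamma\ge1$. The first then leaves $\gamma=16,6,\frac{16}5,2,\frac{48}{35},1$, and the second removes the two fractions.

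For $\gamma=2$, expand in a small amplitude $a$:
$$x=a\tau^{-2}+a^3x_3+\cdots,\qquad y=-3\tau^{-2}+\tfrac{a^2}6\tau^{-2}+\cdots.$$
Then $x_3''-6\tau^{-2}x_3=-\frac13\tau^{-4}$, which produces a logarithm. Hence $\gamma\in\{1,6,16\}$.

### 2.3 Compatibility conditions

*The condition $\delta=0$.* In the scaled system,
$$\frac{dH}{d\tau}=-\varepsilon\big(6sH+\tfrac\delta2NH\big)+O(\varepsilon^2),\qquad NH=2p^2-X_0(xp).$$
Thus $\delta\oint p^2d\tau=0$ along solutions of $X_0$. Near $L_1$ we have, to first order, $x=a\tau^{-n}+b\tau^{n+1}$ with $n(n+1)=\nu_1$. The residue of $p^2$ is then $-2\nu_1ab\neq0$. So $\delta=0$, and (2.2) applies.

*The condition $g=0$.* Put $\hat x=0$, rescale about $z_0\neq0$, and expand about $\hat y=-6/(\gamma\tau^2)$. The term of order $\varepsilon^6$ satisfies
$$\hat y_6''-12\tau^{-2}\hat y_6=10g\,s^{-4}z_0^{-6}\tau^2.$$
It contains a logarithm unless $g=0$.

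*The condition $\mu=0$.* Put $m(z)=\mu/(sz)^2$. Along $\hat x=0$, $\hat y=-6/(\gamma(z-z_0)^2)$, the normal variational equation is
$$\eta''=\big(\nu_1(z-z_0)^{-2}-m(z)\big)\eta.$$
Absence of logarithms requires $m(z_0)=0$ for $\gamma=16$, and $m'(z_0)=0$ for $\gamma=6$.

For $\gamma=1$, the function $v=\hat y-\hat x$ satisfies $v''+v^2=m\hat x$. Rescale about $z_0$ and expand about $v=0$, $\hat x=-3\tau^{-2}$. At order $\varepsilon^2$ we get $v_2''=-3m(z_0)\tau^{-2}$, which again gives a logarithm unless $\mu=0$.

This proves necessity in part 1 of the Theorem. Sufficiency is shown in Section 5.

## 3. Polynomial integrals of motion

### 3.1 Construction of the integrals

If $XK=-\Lambda K$, then $e^{\Lambda t}K$ is an integral. For $\gamma=1,6,16$ the field $X_0$ has the following second integral $F$, of weight $w_F=6,8,12$ respectively:

$$\begin{aligned}\gamma=1:&\quad F=pq+xy^2+\tfrac13x^3,\\ \gamma=6:&\quad F=4p(xq-yp)+x^4+4x^2y^2,\\ \gamma=16:&\quad F=3p^4+12x^2yp^2-4x^3pq-4x^4y^2-\tfrac23x^6 .\end{aligned}$$

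**Family I.** If $\delta=0$, then $X+sE$ is the Hamiltonian field of $\tilde H=H+\frac\mu2x^2-gy$. Hence

$$X\tilde H=-6s\tilde H+s\mu x^2-4sgy. \tag{3.1}$$

In Family I we have $X=X_0-sE$, so $e^{6st}H$ is an integral for every $\gamma$. In the six cases $e^{w_Fst}F$ is a second, independent integral.

**Family II.** Let $\gamma=1$, $\sigma=(\phi_1+\phi_2)/5$ and $e=\sigma(\phi_1-4\sigma)/2$. Starting again from (1.1), let $y$ denote $y+B/2+e$, and take $p=\dot x+\sigma x$, $q=\dot y+\sigma y$. Then

$$\dot p=-(\phi_1-\sigma)p-\mu_1x-2xy,\qquad \dot q=-(\phi_2-\sigma)q-x^2-y^2+g_1,$$

with $\mu_1=A-B-\sigma(\phi_1-\phi_2)$ and $g_1=B^2/4-e^2$. The polynomial $K=F-g_1x$ satisfies

$$XK=-3\sigma K-\mu_1xq-2\sigma g_1x. \tag{3.2}$$

The remainder vanishes exactly in Family II. The choice $B=-2e$ gives (1.2).

**Family III.** Let $\gamma=0$ and $\Lambda=(4\phi_1+2\phi_2)/5$. Put
$$c_i=\phi_i-\tfrac\Lambda2,\qquad d_i=\Lambda-\phi_i,\qquad A_1=A-\tfrac12c_1\Lambda,\qquad B_1=B-\tfrac12c_2\Lambda.$$
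With $p=\dot x+c_1x$ and $q=\dot y+c_2y$ we have

$$\dot p=-\tfrac\Lambda2p-A_1x-2xy,\qquad\dot q=-\tfrac\Lambda2q-B_1y-x^2 .$$

Since $2c_1+c_2=\Lambda$, the polynomial
$$K=H+\tfrac12A_1x^2+\tfrac12B_1y^2+d_1A_1(\dot y-d_2y)$$
satisfies

$$XK=-\Lambda K+d_2B_1y^2-d_1A_1(B+\Lambda d_2)\,y. \tag{3.3}$$

The remainder vanishes exactly in Family III.

### 3.2 Properties of the homogeneous system

To prove completeness we compare top forms, following the weighted-homogeneous approach of Yoshida [12]. We need the following known result.

> For complex $\gamma\notin\{1,6,16\}$, the field $X_0$ has no meromorphic integral independent of $H$.

This is part of the classification of Maciejewski and Przybylska [5]. The delicate value $\gamma=2$ is also covered by [6].

Call a polynomial $P$ *$X$-finite over a field* $\mathbb F$ if the iterates $X^nP$ span a finite-dimensional space over $\mathbb F$. The same term is used for $X_0$.

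**Lemma 1.**

(a) If $\gamma\notin\{1,6,16\}$, a weighted homogeneous polynomial that is $X_0$-finite over $\mathbb C(H)$ is a constant times a power of $H$.

(b) If $\gamma\in\{1,6,16\}$, a polynomial that is $X_0$-finite over $\mathbb C(H,F)$, and even when $\gamma\ne1$, belongs to $\mathbb C[H,F]$.

*Proof.* (a) It suffices to show that the polynomial is constant on $S=\{H=1\}$. If it is not, then $X_0$ has an eigenvector modulo constants. That is, there is a nonconstant regular function $G$ on $S$ with $X_0G=\lambda G+C$.

If $\lambda=0$, restriction to an elliptic solution $L_1$ or $L_2$ in $S$ gives $C=0$. Otherwise we absorb $C$ into $G$. Since $H$ is irreducible, weights add in $\mathbb C[u]/(H-1)$, so $G$ is not a unit.

The zeros of $G$ therefore form an invariant surface. Under weighted scaling it sweeps out an invariant hypersurface of $\mathbb C^4$ with a component $f=0$ other than $H=0$. In the relation $X_0f=\ell f$ the cofactor $\ell$ has weight 1, so $\ell=0$. Thus $f$ is an integral independent of $H$, contrary to [5].

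(b) By Section 5, on a generic level set of $(H,F)$ the polynomial is a rational function on an abelian surface, and $X_0$ is a translation flow. No component of its polar divisor is invariant under the flow.

Each application of $X_0$ would therefore increase the order of a pole, contradicting finiteness. Hence there are no poles, and the polynomial is constant on generic level sets. It is thus a rational function of $H,F$. It is a polynomial in them because $(H,F)$ maps $\mathbb C^4$ onto $\mathbb C^2$, as one sees by setting $x=0$. ∎

Write $P\equiv Q$ if $P-Q\in X_0\mathbb C[u]$, and call $P$ *exact* if $P\equiv0$. An exact polynomial has zero residue along every formal Puiseux solution of $X_0$. It also has an elliptic primitive along $L_1$ and $L_2$.

**Lemma 2.** For $m\geq1$, none of the following is exact.

(i) $H^m$ and $H^{m-1}y$; also $F^m$ and $F^{m-1}x$ when $\gamma=1$.

(ii) $H^{m-1}(p^2-cH)$, for $\gamma\ne0$ and any constant $c$.

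(iii) $H^{m-1}x^2$ for $\gamma\neq0$, and $H^{m-1}y^2$ for $\gamma=0$. When $\gamma=6$ this remains true after adding any terms of degree at least 3 in $(x,p)$.

*Proof.* For (i), restrict to $L_1$ or $L_2$ with $g_3\ne0$, using $L_2$ for $F$. Neither a nonzero constant nor $\wp$ has an elliptic primitive.

For (ii) and (iii) we use a second-order test along $L_1$, or along $L_2$ with $\gamma\ne3$. Choose orthonormal coordinates $(\xi,\eta)$ in which the line is $\eta=0$. The potential becomes $\frac13a_0\xi^3+a_1\xi\eta^2+a_2\eta^3$, with $\nu=12a_1/a_0$. Assume that

- $\nu\ne0$, and $4\nu\ne k(k+2)$ for all odd $k\ge3$;
- either $a_2=0$, or $\nu\ne j(j+1)$ for all integers $j$.

We claim that no polynomial $G$ satisfies $X_0G=H^{m-1}f$ modulo cubic terms in $(\eta,p_\eta)$, where $f=\eta^2$ or $f=p_\eta^2$.

We may take $G$ homogeneous, and then it has odd weight. Expand $G=G^0+G^1+G^2+\cdots$ by degree in $(\eta,p_\eta)$. The term $G^0$ is an integral of $\xi''=-a_0\xi^2$ of odd weight, so $G^0=0$.

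The term $G^1$ enters the quadratic equation only when $a_2\ne0$. In that case its $p_\eta$-coefficient is an elliptic solution of $w''=\nu\wp w$ with poles only at lattice points. The second assumption then forces $G^1=0$.

Let $w$ now be the coefficient of $p_\eta^2$ in $G^2$. Put $U=\nu\wp$, and write $H^{m-1}f=f_0\eta^2+f_2p_\eta^2$ along a solution on the line with $H\neq0$. Eliminating the other two coefficients of $G^2$ gives

$$w'''-4Uw'-2U'w=2(f_0-Uf_2).$$

The right side is nonzero and has at most a double pole. Since $w$ has odd weight, it is $\wp'$ times a nonzero polynomial in $\wp$. So $w$ has a pole of odd order $k\ge3$. The left side then has a pole of order $k+3$, with coefficient proportional to $(k+1)(4\nu-k(k+2))\ne0$. This proves the claim.

In (ii), restriction to $L_1$ first gives $c=0$. The claim on $L_1$ now proves (ii) and (iii), unless $\gamma=0$ or $\gamma=48/(k(k+2))$ with $k\ge3$ odd.

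None of these remaining values equals $1,2,3$ or $6$. For them, (ii) follows by restriction to $L_2$, since $\wp'^2=\frac25(\wp\wp')'-\frac35g_3$ has no elliptic primitive.

For (iii), note that $1+4\nu_2=24\gamma-23$ is either $-23$ or not an integer. So the claim applies on $L_2$. The formulas for $X_0q$ and $X_0p_\xi$ give

$$x^2\equiv-\gamma y^2,\qquad(1-\gamma)y^2\equiv x^2+y^2=\xi^2+\eta^2\equiv\tfrac12(3-\gamma)\eta^2 .$$

This proves (iii). ∎

For $\gamma=1,6,16$ we also use the standard formal solutions of $X_0$ with three free parameters $a,b,c$ [2, 3]:

$$\begin{aligned}\gamma=1:&\quad y+x=-6\tau^{-2}+c\tau^4+\cdots,&&y-x=a+b\tau-\tfrac{a^2}2\tau^2-\tfrac{ab}3\tau^3+\cdots;\\ \gamma=6:&\quad x=a\tau^{-1}+\tfrac{a^3}{12}\tau+b\tau^2+\cdots,&&y=-\tau^{-2}+\tfrac{a^2}{12}+\cdots;\\ \gamma=16:&\quad x=a\tau^{-1/2}+b\tau^{3/2}-\tfrac{a^3}{18}\tau^{5/2}+O(\tau^{9/2}),&&y=-\tfrac38\tau^{-2}+\tfrac{a^2}{12}\tau+O(\tau^3).\end{aligned}$$

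In the last two lines, $c$ is the coefficient of $\tau^4$ in $y$.

Along these series, **the quantities $a,H,F$ are algebraically independent**. For $\gamma=1$, $H+F$ is a nonzero multiple of $c$, and $H-F=b^2/2+a^3/3$. For $\gamma=6,16$, weights and parity show that $H$ is a nonzero multiple of $c$ plus a function of $a$. On the other hand $F$ depends on $b$, since it contains the term $36b^2$ or $-48ab^3$ respectively.

We have $NH\equiv2p^2$ and $2x^2y\equiv p^2$. For $\gamma=1$, the formulas for $X_0(xq)$ and $X_0(yp)$ give $x^3\equiv\frac3{10}F$. For $\gamma=16$, those for $X_0(x^2p^2)$ and $X_0(x^4y)$ give $x\partial_pF\equiv-16x^4q$. Substituting the series, we obtain the following residues.

| $\gamma$ | $NF$ | $\operatorname{Res}NH$ | $\operatorname{Res}NF$ | Further residues |
|---|---|---|---|---|
| 1 | $F+\frac23x^3$ | $12ab$ | $0$ | $\operatorname{Res}x\partial_pF=\operatorname{Res}xq=-3b$ |
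| 6 | $2F+2x^4$ | $-8ab$ | $8a^3b$ | $\operatorname{Res}x^2=0$, $\operatorname{Res}(p^2+x^2y)=-6ab$ |
| 16 | $4F-\frac43x^6$ | $-3ab$ | $-8a^5b$ | $\operatorname{Res}x\partial_pF=-72a^2b^2$ |

For a polynomial $R(H,F)$, the independence of $a,H,F$ now gives

$$\operatorname{Res}NR=0\ \Longrightarrow\ \begin{cases}R\in\mathbb C[F],&\gamma=1,\\R\in\mathbb C,&\gamma=6,16.\end{cases} \tag{3.4}$$

### 3.3 Completeness of the list

**Proposition 3.** Outside Families I–III, every polynomial that is $X$-finite over $\mathbb C$ is constant.

*Proof.* Suppose there is a nonconstant finite polynomial. Then there is a nonconstant $P$ with $XP=\lambda P+C$. For $\gamma=6,16$ we may assume $P$ even, by taking its even part or the square of its odd part. We show that the parameters lie in one of the families.

Write $P=P_0+P_1+\cdots$, with $P_j$ of weight $w-j$. Then $X_0P_0=0$. By Lemma 1, up to a constant factor, $P_0=H^m$ if $\gamma\notin\{1,6,16\}$, and $P_0=R(H,F)$ otherwise. For $\gamma\neq0$, the terms of weight $w$ give

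$$X_0P_1=(\lambda+sw)P_0+\tfrac\delta2NP_0. \tag{3.5}$$

We shall use the following observation several times.

> **(∗)** Let $\gamma\ne6$ and $P_0=K_0^m$, where $K_0=H$, or $K_0=F$ with $\gamma=1$. Let $K$ have top form $K_0$, and be even if $\gamma=16$. Suppose $XK=-\Lambda K+\rho$, where $\rho\neq0$ has top form $\rho_0$ of weight between 2 and 5. Then $K_0^{m-1}\rho_0$ is exact.

To see this, put $Q=P-K^m$. Then
$$(X-\lambda)Q=(\lambda+m\Lambda)K^m-mK^{m-1}\rho+C.$$
The terms of weight $w$ and Lemma 2(i) give $\lambda=-m\Lambda$. The right side then has top form $-mK_0^{m-1}\rho_0$, of weight at least $w-4$.

By Lemma 1, the relevant integrals of $X_0$ have weights divisible by 6, so none has weight $w-1,\dots,w-4$. Hence $X_0$ maps the top form of $Q$ onto $-mK_0^{m-1}\rho_0$. This proves (∗).

**Case 1: $\gamma=0$.** Apply (∗) and Lemma 2 to (3.3). First the coefficient of $y^2$ vanishes, and then that of $y$. This is Family III.

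**Case 2: $\gamma\notin\{0,1,6,16\}$.** Equation (3.5) and Lemma 2(ii) give $\delta=0$, so $s\ne0$. Applying (∗) and Lemma 2 to (3.1) gives $\mu=0$ and then $g=0$. This is Family I.

**Case 3: $\gamma\in\{1,6,16\}$ and $\delta\ne0$.** Take residues in (3.5). By (3.4), $\gamma=1$ and $P_0$ is a multiple of $F^m$. Apply (∗) to (3.2). Since $\operatorname{Res}xq\ne0$, we get $\mu_1=0$. Lemma 2(i) then gives $\sigma g_1=0$. This is Family II.

**Case 4: $\gamma\in\{1,6,16\}$ and $\delta=0$.** By (3.5), $X_0^2P_1=0$, so $P_1\in\mathbb C[H,F]$ by Lemma 1. Hence $\lambda=-sw$. Also $P_1=0$, because its weight is odd.

*Suppose $\mu\ne0$ and $\gamma=1$ or $16$.* The terms of weight $w-1$ give
$$X_0P_2=\mu(R_H\,xp+R_F\,x\partial_pF).$$
Since $xp$ is exact, the table gives $R_F=0$. Thus $P_0$ is a multiple of $H^m$, and (∗) applied to (3.1) contradicts Lemma 2(iii).

*Suppose $\mu\ne0$ and $\gamma=6$.* The field $X+sE$ annihilates
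$$\tilde F=F+4\mu(p^2+x^2y)+(4\mu^2-2g)x^2.$$
Therefore
$$X\tilde F=-8s\tilde F+8s\mu(p^2+x^2y)+(16\mu^2-8g)s\,x^2 .$$
Put $Q=P-R(\tilde H,\tilde F)=Q_2+Q_3+\cdots$, with $Q_j$ of weight $w-j$. The terms of weights $w-1$ and $w-2$ give

$$X_0Q_2=0,\qquad X_0Q_3+2sQ_2=-s\mu\big[R_Hx^2+8R_F(p^2+x^2y)\big].$$

Taking residues gives $R_F=0$, so $w=6m$. Now $Q_2\in\mathbb C[H,F]$ has weight $6m-2$ and is therefore divisible by $F^2$. It vanishes to order four in $(x,p)$, and we again contradict Lemma 2(iii). Hence $\mu=0$ for all three values of $\gamma$.

*Suppose $g\ne0$.* Put $f=x,\ 2x^2,\ -x^4$ for $\gamma=1,6,16$ respectively, so that $X_0f=\partial_qF$. Then $\tilde F=F-gf$ satisfies $X\tilde F=-w_Fs\tilde F-4sgf$. For $Q=P-R(\tilde H,\tilde F)$ we have

$$X_0Q_2=0,\qquad X_0Q_3=-2sQ_2,\qquad X_0Q_4=-3sQ_3.$$

Lemma 1 gives $Q_2=Q_3=0$, and $Q_4$ is an integral of $X_0$. The next two weights give

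$$X_0Q_5+4sQ_4=4sg\,(R_Hy+R_Ff),\qquad X_0Q_6=-5sQ_5 .$$

Thus $Q_5$ has zero residue, so the coefficient of $\tau^{-2}$ in $R_Hy+R_Ff$ vanishes. This gives:

- $R_H=2a^2R_F$ for $\gamma=6$;
- $3R_H=-8a^4R_F$ for $\gamma=16$;
- $R_H+R_F=0$ for $\gamma=1$, and $R_H-R_F=0$ from the reflected series $x\to-x$.

In each case $R$ is constant, a contradiction. So $g=0$, and we are in Family I. ∎

**Proposition 4.** Consider a member of Families I–III other than the six cases. Let $K$ be the polynomial of Section 3.1, with $K=H$ in Family I. Then every polynomial that is $X$-finite over $\mathbb C(K)$ lies in $\mathbb C[K]$.

*Proof.* The finite polynomials form an $X$-stable $\mathbb C[K]$-module. Let $K_0$ be the top form of $K$. Consider the monomials not divisible by $p^2$ if $K_0=H$, or not divisible by $pq$ if $K_0=F$. They form a basis of $\mathbb C[u]$ over both $\mathbb C[K]$ and $\mathbb C[K_0]$.

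If $P$ is finite, all the $X^nP$ involve only finitely many basis monomials. The same holds for $X_0^nP_0$, which is either zero or the top form of $X^nP$. So $P_0$ is $X_0$-finite over $\mathbb C(K_0)$.

If $\gamma\notin\{1,6,16\}$, Lemma 1(a) shows that $P_0=cK_0^m$.

Otherwise we are in Family II with $\delta\ne0$, and $P_0\in\mathbb C[H,F]$. The weight-$w$ component of $XP$ is $X_0P_1-swP_0-\frac\delta2NP_0$. It also lies in $\mathbb C[H,F]$, being zero or the top form of a finite polynomial. Taking residues and using (3.4) gives $P_0=cK_0^m$ again.

Subtract $cK^m$ and use induction on the weight. ∎

## 4. Liouvillian integrals

We now treat parts 3 and 4 of the Theorem together. Let $D=\partial_t+X$.

- Outside the families, put $\mathbb F=\mathbb C$, and let $d$ be the usual differential on $\mathbb C^5$.
- In the setting of Proposition 4, put $\mathbb F=\mathbb C(K)$, and let $d$ be the differential along the level sets of $e^{\Lambda t}K$. These level sets are spanned by four commuting rational vector fields, and $D$ is tangent to them.

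In both settings we must exclude a Liouvillian function $I$ with $DI=0$ and $dI\ne0$.

### 4.1 Reduction to algebraic forms

The next lemma is Singer's theorem [13] in the form given by Aziz, Christopher, Pantazi and Walcher [14]. We recall their Puiseux series argument, because we also apply it along level sets.

**Lemma 5.** If such an $I$ exists, there are 1-forms $\omega\ne0$ and $\psi$, algebraic over $\mathbb C(t,u)$, with
$$\omega(D)=0,\qquad d\omega=\psi\wedge\omega,\qquad d\psi=0 .$$

*Proof.* The pair $(dI,0)$ satisfies these equations at the top of the tower. It suffices to descend from the algebraic closure of $M(\vartheta)$ to an algebraically closed field $M$, where $\vartheta$ is a transcendental step.

Expand in Puiseux series in decreasing powers of $\vartheta$. The operator $d$ acts termwise and does not raise the order. We may replace $(\omega,\psi)$ by $(f\omega,\psi+df/f)$. Taking for $f$ a power of $\vartheta$, we arrange that $\omega=\omega_0+o(1)$ with $\omega_0\ne0$.

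If $\psi=\psi_0+o(1)$, then $(\omega_0,\psi_0)$ is the required pair. Otherwise $\psi=\vartheta^r(\psi_0+o(1))$ with $r>0$ and $\psi_0\neq0$. Then $\psi_0\wedge\omega_0=0$, so $\psi_0(D)=0$. The leading term of $d\psi=0$ shows that $(\psi_0,0)$ or $(\psi_0,-r\,d\vartheta/\vartheta)$ is the required pair. ∎

### 4.2 Non-existence

Let $k$ be the algebraic closure of $\mathbb F(t)$. In the first setting put $\mathcal R=k[u]$. In the second put $\mathcal R=k[u]/(K-\theta)$, where $\theta$ denotes $K$ regarded as an element of $k$. The derivation $D$ acts on $k$ and on $\mathcal R$.

Weights add in $\mathcal R$, because $K_0$ is irreducible. The elements of weight at most 1 are those of $k$.

**Step 1.** *If $G\in\mathcal R$ and $DG\in kG+k$, then $G\in k$.*

Let $V_0$ be the $k$-span of finitely many basis monomials, chosen to contain $1$ and $G$. Put $V_{j+1}=\{v\in V_j:Dv\in V_j\}$. The map $V_j\to\mathcal R/V_j$ induced by $D$ is $k$-linear. By induction it is defined over $\mathbb F$, so each $V_j$ has a basis in $\mathbb C[u]$.

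The sequence stabilizes at a $D$-stable space containing $G$. This space is spanned by polynomials that are $X$-finite over $\mathbb F$. Propositions 3 and 4 show that it equals $k$.

In particular, **no prime $f\in\mathcal R$ divides $Df$**. Indeed, the quotient $Df/f$ would have weight at most 1 and so would lie in $k$.

**Step 2.** *The ring $\mathcal R$ is factorial, and $Z=\operatorname{Spec}\mathcal R$ is smooth and simply connected.*

For the topological statement we identify $k$ with $\mathbb C$ as an abstract field. Only the second setting needs proof. After an affine change of $p,q$ depending on $x,y$, the equation of $Z$ is
$$UV=\theta-W(x,y),$$
where $W$ is a cubic whose top form is not a cube. Since $\theta$ is transcendental over $\mathbb C$, the variety $Z$ is smooth and $\theta-W$ is irreducible.

Thus $U$ is prime and $\mathcal R[U^{-1}]=k[x,y,U^{\pm1}]$, so $\mathcal R$ is factorial by Nagata's criterion. The fundamental group of $\{U\ne0\}$ maps onto that of $Z$. It is generated by a small loop around $U=0$, and this loop is contractible in $Z$.

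It follows that every finite cover of $Z$ unramified in codimension one is trivial. By Grothendieck's comparison theorem [15], every closed regular 1-form on $Z$ is the differential of an element of $\mathcal R$.

**Step 3.** *The form $\omega$ may be taken rational.*

Put $\ell=\psi(D)$, and restrict $\omega,\psi$ to $t=\text{const}$. They become algebraic forms on $Z$, and $\omega$ remains nonzero because $\omega(D)=0$ and $Dt=1$. If $\mathcal L$ is the Lie derivative along $D$, then

$$d\omega=\psi\wedge\omega,\qquad d\psi=0,\qquad\mathcal L\omega=\ell\omega,\qquad\mathcal L\psi=d\ell. \tag{4.1}$$

The multivalued line field spanned by $\omega$ is invariant under the flow of $D$ on $\mathbb C^5$. Near a generic point of a non-invariant hypersurface, the flow transports its branches across that hypersurface. So it can ramify only along invariant hypersurfaces, and by Step 1 none of these gives a divisor on $Z$.

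By Step 2 the line field is rational on $Z$. Rescale $\omega$ so that it is regular and has no zeros in codimension one. Then $\ell\in\mathcal R$. Averaging $\psi$ over its conjugates makes it rational and preserves (4.1).

**Step 4.** *The contradiction.*

Put $\Theta=\omega$ in the first setting and $\Theta=\omega\wedge dK$ in the second. In either case $\Theta$ is a nonzero form in $dx,dy,dp,dq$ with coefficients in $\mathcal R$. It satisfies $\mathcal L\Theta=\ell\Theta$ or $\mathcal L\Theta=(\ell-\Lambda)\Theta$. Since $\mathcal L$ raises weights by at most one, $\ell\in k$. Hence $\mathcal L\psi=0$.

If $\psi$ had a pole along a prime $f$, then $\mathcal L\psi$ would have a pole of higher order there, because $f\nmid Df$. So $\psi$ is regular, and $\psi=dG$ with $G\in\mathcal R$ and $DG\in k$. Step 1 gives $\psi=0$.

Therefore $\omega$ is closed, and $\omega=dG'$ with $G'\in\mathcal R$ and $DG'-\ell G'\in k$. Step 1 now gives $\omega=0$, a contradiction.

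Together with the integrals of Section 3.1, this proves parts 2, 3 and 4 of the Theorem. ∎

## 5. Exact solutions of the integrable cases

In the six cases, (2.2) is the homogeneous system $X_0$. In the original variables the general solution is therefore

$$x=\frac{e^{-2\phi t/5}}\alpha\,\hat x(z),\qquad y=\frac{y_*+e^{-2\phi t/5}\,\hat y(z)}\alpha,\qquad z=-\frac5\phi e^{-\phi t/5}. \tag{5.1}$$

Here $y_*=0$ if $B=6\phi^2/25$, and $y_*=6\phi^2/(25\gamma)$ if $B=-6\phi^2/25$.

The general solutions of $X_0$ are known [16, 17]. We record them in our normalization, together with the facts used in Lemma 1. Put $\wp_i=\wp(z-z_i;0,h_i)$ for $i=1,2$.

**Case $\gamma=1$.**
$$\hat x=-3(\wp_1-\wp_2),\qquad\hat y=-3(\wp_1+\wp_2),$$
with $H=-9(h_1+h_2)$ and $F=-9(h_1-h_2)$. On the product of the two elliptic curves, poles occur only along $z=z_1$ and $z=z_2$. Both curves are transversal to the flow.

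**Case $\gamma=6$.** Put $\hat x^2=-\xi_1\xi_2$ and $\hat y=(\xi_1+\xi_2)/2$. Then
$$(\xi_1-\xi_2)^2\,\xi_i'^{\,2}=-2\xi_i^5+8H\xi_i^2+2F\xi_i,\qquad i=1,2.$$
This is a Jacobi inversion problem of genus two. The functions $\hat x^2$ and $\hat y$ are abelian functions with poles only on the theta divisor. The same is true of every even polynomial, since $xp$ and $q$ are derivatives of these functions and $p^2$ is determined by $H$. The theta divisor has genus two, so it is not invariant under a translation flow.

**Case $\gamma=16$.**
$$\hat x^2=\frac{9(h_2-h_1)}{2(\wp_1-\wp_2)},\qquad\hat y=\frac32(\wp_1+\wp_2)-\frac38\Big(\frac{\wp_1'-\wp_2'}{\wp_1-\wp_2}\Big)^2,$$
with $H=-\frac94(h_1+h_2)$ and $F=\frac{243}4(h_1-h_2)^2$. Exchanging the two indices leaves the solution unchanged.

Even polynomials can have poles only along $z=z_i$ and along $\wp_1=\wp_2$. On the latter curve $\wp_1'^2-\wp_2'^2=h_2-h_1\ne0$, so it too is transversal to the flow.

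In all three cases $\hat x^2$ and $\hat y$ are meromorphic in $z$, and $z$ is entire in $t$. This completes part 1 of the Theorem.

## 6. Summary and concluding remarks

We have determined all parameter values for which the coupled, damped Hénon–Heiles system has the Painlevé property, one Liouvillian integral, or two. The Painlevé property is equivalent to the existence of two such integrals. It requires equal damping, one of the three classical ratios $\beta/\alpha$, and one of two choices of $(A,B)$.

In particular, the values $\beta=-16\alpha$, $A=21\phi^2/100$, $B=-24\phi^2/100$, for which [1] found only a particular $\tanh$ solution, form an integrable case. Its general solution is (5.1).

With unequal damping, an integral exists only for $\beta=-\alpha$ or $\beta=0$, under the restrictions of Families II and III, and a second independent one never exists. No bound on degrees and no ansatz for the time dependence has been imposed. Our results do not address integrals outside the Liouvillian class.
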